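\documentclass[final,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Problem}

\newcommand{\FS}{\mathbf{FS}_\bot}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal V}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\hf}{\tfrac12}

\journal{Preprint}

\begin{document}

\begin{frontmatter}

\title{FS-domains form the largest core-compact solution of the Jung--Tix problem}
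\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Cartesian closed category of core-compact dcpos that is closed under the probabilistic powerdomain $\V$ consists of continuous domains, and of FS-domains if its objects are pointed. Together with a recent theorem of Xi, Shen and Zhao, this makes the pointed FS-domains the largest solution of the Jung--Tix problem among all pointed core-compact dcpos. In particular, it settles the locally compact sober case studied by Jia, Jung and Li. More precisely, a meet-continuous core-compact dcpo $X$ is continuous as soon as $[X\to\V X]$ and $[[X\to\V X]\to\V X]$ are meet-continuous. The powerdomain may be replaced by any dcpo of valuations that can express one toss of a fair coin. In the categorical statement, core-compactness may be replaced by first countability. The corresponding result for topological spaces also holds, so stably compact spaces give no further pointed solution.
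\end{abstract}

\end{frontmatter}

\section{Introduction}

To interpret higher-order probabilistic programs in domain theory, one needs a class of dcpos that is closed under function spaces and under the probabilistic powerdomain $\V$ of Jones and Plotkin \cite{JonesPlotkin}. The class of all dcpos qualifies, but it has no theory of approximation. Continuous domains are closed under $\V$ but not under function spaces. Jung and Tix asked for a Cartesian closed category of continuous domains that is closed under $\V$ \cite{JungTix}. Chen, Kou and Lyu recently constructed one \cite{CKLvaluations}, and Xi, Shen and Zhao then proved that the category $\FS$ of pointed FS-domains is another \cite{XSZ}. By Jung's classification \cite{Jung1990}, there is no larger solution among pointed continuous domains.

The question addressed here is whether there are further solutions when continuity is relaxed to a local compactness condition. This route has been explored for two decades. Stably compact spaces are closed under $\V$ \cite{AJK}, and so are Goubault-Larrecq's quasicontinuous $\omega$QRB-domains \cite{GLqrb}, but neither class is closed under function spaces. Jia, Jung, Kou, Li and Zhao showed that Cartesian closed categories of quasicontinuous domains contain only continuous domains \cite{JJKLZ}. Jia, Jung and Li considered all pointed locally compact sober dcpos, and proved that the objects of any solution in that category are meet-continuous and stably compact \cite{JJL}. These two conditions do not imply continuity: see Lawson's compact semilattices \cite{Lawson1970} and \cite[Section~VI-4]{Gierz}. To our knowledge, the existence of a non-continuous solution has remained open.

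Theorem~\ref{thm:main} excludes such a solution, even without sobriety. For every Cartesian closed category $\C$ of pointed core-compact dcpos,
\[
 \C\text{ is closed under }\V
 \quad\Longrightarrow\quad
 \C\subseteq\FS .
\]
The obstruction appears at second order. If a meet-continuous core-compact dcpo $X$ is not continuous, then $[X\to\V X]$ or $[[X\to\V X]\to\V X]$ fails to be meet-continuous (Theorem~\ref{thm:local}).

This also gives a function-space characterization of FS-domains. Chen proved that a domain $D$ is an RB-domain exactly when $[D\to E]$ is continuous for all domains $E$ \cite{Chen}. He also showed that this test does not detect FS-domains, since the disk domain fails it (see also \cite{CKLdisk}). Corollary~\ref{cor:characterization} provides a test that does, and it assumes no approximation structure: a pointed dcpo is an FS-domain exactly when all dcpos built from it by products, function spaces and $\V$ are core-compact.

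The proof uses very little of $\V$. It applies equally to probability valuations, to extended valuations, to the commutative valuation monads of \cite{JLMZ}, and to the dcpo of unordered pairs. Theorem~\ref{thm:first-countable} replaces core-compactness by first countability of the Scott topology. Theorem~\ref{thm:spaces} treats core-compact spaces whose topology need not be a Scott topology.

As in Chen's proof, we compare one canonical map with a directed family of much simpler maps. Meet-continuity of function spaces was used in a similar way by He, Li, Zhou and Zhou \cite{HLZZ}. The new step is the choice of the maps. Their common lower bound has mass only $\hf$ to divide between two nearby points, and this produces lower bounds for a fixed fraction of any finite set of nearby points. A minimax argument, familiar from boosting in learning theory \cite{FreundSchapire}, then turns a fixed fraction into the whole set.

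\section{Preliminaries}\label{sec:preliminaries}

Our references for domain theory are \cite{AJ,Gierz,GLbook}. All spaces are $T_0$ and are ordered by specialization, so $\down x$ is the closure of $x$. A dcpo carries its Scott topology unless stated otherwise, and a \emph{domain} is a continuous dcpo. A space $X$ is \emph{core-compact} if its lattice $\mathcal O(X)$ of open sets is continuous. In that case $\{U:W\ll U\}$ is Scott open in $\mathcal O(X)$ for each open $W$. Locally compact spaces are core-compact, and the converse holds for sober spaces.

A \emph{Cartesian closed category of dcpos} is an isomorphism-closed class that contains the one-point dcpo and is closed under binary products and the function spaces $[X\to Y]$. By Smyth's lemma, this agrees with the categorical notion for full subcategories \cite{Smyth,Jung1989}.

\begin{definition}\cite{Jung1990}
A Scott-continuous map $\varphi:X\to X$ is \emph{finitely separated} if there is a finite $M\subseteq X$ such that each $x$ satisfies $\varphi(x)\leq m\leq x$ for some $m\in M$. A dcpo is an \emph{FS-domain} if its identity is a directed supremum of finitely separated maps.
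\end{definition}

A finitely separated map satisfies $\varphi(x)\ll x$, so FS-domains are continuous. A pointed domain is an \emph{L-domain} if all its principal ideals are complete lattices.

\begin{definition}\label{def:web}
A space $X$ is
\begin{enumerate}[label=\textup{(\alph*)}]
\item a \emph{web space} if $\up(U\cap\down y)$ is open for every open $U$ and every $y\in X$;
\item \emph{pairwise filtered} if, whenever $x\in U$ with $U$ open, $x$ has an open neighborhood $N$ in which any two points have a common lower bound in $U$;
\item a \emph{c-space} if, whenever $x\in U$ with $U$ open, $x$ has an open neighborhood $N$ with $N\subseteq\up u$ for some $u\in U$.
\end{enumerate}
\end{definition}

These conditions were studied by Ern\'e \cite{Erne}. A dcpo is meet-continuous exactly when it is a web space, and continuous exactly when it is a c-space. The sober c-spaces are the domains with their Scott topologies. Open subspaces and retracts of web spaces are web spaces.

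A \emph{continuous valuation} on $X$ is a Scott-continuous map $\nu:\mathcal O(X)\to[0,\infty]$ with $\nu(\varnothing)=0$ and
\[
 \nu(U)+\nu(U')=\nu(U\cup U')+\nu(U\cap U').
\]
Valuations are ordered pointwise, and $\delta_a$ is the point mass at $a$. We write $\V X$ and $\V_1X$ for the dcpos of continuous valuations with $\nu(X)\leq1$ and $\nu(X)=1$, respectively. The \emph{weak topology} is generated by the sets $\{\nu:\nu(U)>t\}$.

\begin{definition}\label{def:coin}
A \emph{valuation powerdomain} of $X$ is a set of continuous valuations on $X$ that is closed under directed suprema and contains
\[
 0,\qquad \hf\delta_a,\qquad \hf\delta_a+\hf\delta_b
 \qquad(a,b\in X).
\]
For pointed $X$, put $X^\circ=X\setminus\{\bot\}$. A category $\C$ of dcpos \emph{has a fair coin} if, for every $X\in\C$ with at least two points, $\C$ contains a valuation powerdomain of $X$, or $X$ is pointed and $\C$ contains a valuation powerdomain of $X^\circ$.
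\end{definition}

No functoriality is required. Closure under $\V$ gives a fair coin, as does closure under extended valuations or under any sub-dcpo of $\V X$ that contains the simple valuations. For pointed dcpos, closure under $\V_1$ also gives one, because restriction to $\mathcal O(X^\circ)$ is an isomorphism $\V_1X\cong\V X^\circ$.

We rely on the following known results.

\begin{proposition}\label{prop:known}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is a dcpo and $[X\to X]$ is core-compact, then $X$ is meet-continuous \cite{JJL}.
\item The category $\FS$ and its subcategory of countably based objects are Cartesian closed. Every Cartesian closed category of pointed domains consists of FS-domains or consists of L-domains \cite{Jung1990}.
\item If $X\in\FS$, then $\V X$ and $\V_1X$ belong to $\FS$ \cite[Theorem~1.1]{XSZ}.
\item If $X$ is a core-compact dcpo, then the Scott topology of $X\times X$ is the product topology \cite[Section~II-4]{Gierz}.
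\item A bounded valuation extends to a nonnegative finitely additive measure on the Boolean algebra generated by the open sets \cite{HornTarski}.
\end{enumerate}
\end{proposition}

Part (iii) is needed only to know that $\FS$ is itself closed under $\V$ and $\V_1$. None of our upper bounds depends on it.

The second part of the next lemma is also contained in the work of Luan and Li on core-compact web spaces \cite{LuanLi}.

\begin{lemma}\label{lem:pairs}
Every pairwise filtered space is a web space. Every meet-continuous core-compact dcpo is pairwise filtered.
\end{lemma}

\begin{proof}
Let $X$ be pairwise filtered and let $y'\in\up(U\cap\down y)$. Choose $u\in U$ below $y$ and $y'$, and a neighborhood $N$ of $u$ as in Definition~\ref{def:web}(b). Since $N$ is an upper set, it contains $y$ and $y'$. Hence $y'\in N\subseteq\up(U\cap\down y)$.

Now let $X$ be a meet-continuous core-compact dcpo, and let $x\in U$ with $U$ open. Put
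\[
 R=\{(a,b):U\cap\down a\cap\down b\neq\varnothing\}.
\]
The sections of $R$ have the form $\up(U\cap\down y)$, so they are Scott open. Thus $R$ is Scott open in $X\times X$. It contains $(x,x)$, so by Proposition~\ref{prop:known}(iv) it contains $N\times N$ for an open neighborhood $N$ of $x$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $h:A\to B$ be continuous, let $F\subseteq A$ be closed, and let $b\in B$ be an upper bound of $h(F)$. The map that equals $h$ on $F$ and $b$ outside $F$ is continuous.
\end{lemma}

\begin{proof}
The preimage of an open set $G$ is $h^{-1}(G)\cup(A\setminus F)$ if $b\in G$, and is empty otherwise.
\end{proof}

\section{Function-space characterization of FS-domains}\label{sec:main}

The central argument will be applied both to dcpos and to topological spaces. For spaces $A$ and $B$, let $B^A$ be the set of continuous maps with the \emph{Isbell topology}. This topology is generated by the sets $\{h:h^{-1}(G)\in\mathcal H\}$, where $G\subseteq B$ is open and $\mathcal H\subseteq\mathcal O(A)$ is Scott open. Until the end of Section~\ref{sec:boost}, we work in either of the following settings.
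\begin{enumerate}
\item[(S)] $X$ is a core-compact dcpo, $Y$ is a valuation powerdomain of $X$, $Z=[X\to Y]$ and $E=[Z\to Y]$. All four carry their Scott topologies.
\item[(T)] $X$ is a core-compact space, $Y$ is $\V X$ with the weak topology, $Z=Y^X$ and $E=Y^Z$.
\end{enumerate}
In both settings $Z$ and $E$ consist of all continuous maps $X\to Y$ and $Z\to Y$. The following facts are immediate from the definitions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The specialization orders of $Y$, $Z$ and $E$ are the pointwise orders. Directed suprema exist and are pointwise, and every open set is Scott open.
\item The sets $\{\nu\in Y:\nu(U)>t\}$ are open, and evaluation at a point is continuous on $Z$ and on $E$.
\item For open $W\subseteq X$ and $G\subseteq Y$, the set $\{z\in Z:W\ll z^{-1}(G)\}$ is open.
\item The maps $w\mapsto\hf\delta_w$ from $X$ to $Y$ and $w\mapsto\const(\hf\delta_w)$ from $X$ to $Z$ are continuous. Here $\const(\nu)$ is the constant map with value $\nu$.
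\end{enumerate}

\subsection{The test maps}

Fix $x\in X$. Define $f:Z\to Y$ by
\[
 f(z)=
 \begin{cases}
  z(x),&z(x)\leq\delta_x,\\
  \delta_x,&\text{otherwise}.
 \end{cases}
\]
By (b) and Lemma~\ref{lem:glue}, $f\in E$. Let $G$ be the open set $Y\setminus\down(\hf\delta_x)$. For each open neighborhood $W$ of $x$, define
\[
 \Psi_W(z)=
 \begin{cases}
  \delta_x,&W\ll z^{-1}(G),\\
  \hf\delta_x,&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{lem:directed}
The maps $\Psi_W$ form a directed family in $E$, and $f\leq\bigvee_W\Psi_W$.
\end{lemma}

\begin{proof}
Each $\Psi_W$ is continuous by (c), and $\Psi_{W\cap W'}$ lies above $\Psi_W$ and $\Psi_{W'}$. Let $z\in Z$. If $z(x)\notin G$, then $f(z)=z(x)\leq\hf\delta_x\leq\Psi_W(z)$ for every $W$. If $z(x)\in G$, core-compactness gives an open $W$ with $x\in W\ll z^{-1}(G)$. Then $f(z)\leq\delta_x=\Psi_W(z)$.
\end{proof}

For $a,b\in\down x$, define
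\[
 z_a(w)=
 \begin{cases}
  \hf\delta_w,&w\leq a,\\
  \hf\delta_a,&\text{otherwise},
 \end{cases}
 \qquad
 z_{a,b}(w)=
 \begin{cases}
  \hf\delta_w,&w\leq a\text{ and }w\leq b,\\
  \hf\delta_a+\hf\delta_b,&\text{otherwise}.
 \end{cases}
\]
These maps belong to $Z$ by (d) and Lemma~\ref{lem:glue}. Write $O_a=X\setminus\down a$.

The next lemma is the key estimate. The value of $g$ at $z_{a,b}$ has mass at most $\hf$, which it must divide between $\down a$ and $\down b$. By monotonicity, this division constrains the values of $g$ at $z_a$ and $z_b$.

\begin{lemma}\label{lem:split}
Let $W$ be an open neighborhood of $x$, and let $g\in E$ satisfy $g\leq f$ and $g\leq\Psi_W$. If $a,b\in\down x$ have a common lower bound in $W$, then $g(z_a)(X)\leq\hf$ and
\[
 g(z_a)(O_b)+g(z_b)(O_a)\leq\hf .
\]
\end{lemma}

\begin{proof}
Put $\lambda=g(z_{a,b})$. Since $z_{a,b}(x)\leq\hf\delta_a+\hf\delta_b\leq\delta_x$, we have
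\[
 \lambda\leq f(z_{a,b})=z_{a,b}(x)\leq\hf\delta_a+\hf\delta_b .
\]
Hence $\lambda(O_a\cap O_b)=0$.

Let $w\in W$ be a common lower bound of $a$ and $b$. Then $z_{a,b}(w)=\hf\delta_w\leq\hf\delta_x$, so $W\not\subseteq z_{a,b}^{-1}(G)$. It follows that $\lambda\leq\Psi_W(z_{a,b})=\hf\delta_x$, and therefore $\lambda(X)\leq\hf$. Modularity now gives
\[
 \lambda(O_a)+\lambda(O_b)=\lambda(O_a\cup O_b)\leq\hf .
\]

The maps $z_a$ and $z_{a,b}$ agree on $\down a\cap\down b$. At any other point $w'$, we have $z_a(w')\leq\hf\delta_a\leq z_{a,b}(w')$. Thus $z_a\leq z_{a,b}$, and likewise $z_b\leq z_{a,b}$. So $g(z_a)$ and $g(z_b)$ lie below $\lambda$, which proves both assertions.
\end{proof}

\begin{proposition}\label{prop:weighted}
Suppose that $X$ is pairwise filtered and that $Z$ and $E$ are web spaces. Let $x\in U$ with $U$ open. Then $x$ has an open neighborhood $N$ with the following property:
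\begin{quote}
for every finitely supported probability distribution $p$ on $N$, there is $u\in U$ with $p(\up u)>\tfrac25$.
\end{quote}
\end{proposition}

\begin{proof}
The set
\[
 \mathcal U=\{g\in E:g(z_x)(U)>\tfrac9{20}\}
\]
is open by (b). It contains $f$, because $f(z_x)=\hf\delta_x$. Since $E$ is a web space, $\up(\mathcal U\cap\down f)$ is an open neighborhood of $f$. By (a) and Lemma~\ref{lem:directed}, it contains some $\Psi_W$. Fix such a $W$ and a map $g\in\mathcal U$ with $g\leq f$ and $g\leq\Psi_W$.

By continuity of $g$, the set
\[
 \mathcal W=\{z\in Z:g(z)(U)>\tfrac9{20}\}
\]
is an open neighborhood of $z_x$. Since $Z$ is a web space, $\up(\mathcal W\cap\down z_x)$ is open. It contains $\const(\hf\delta_x)$, which lies above $z_x$. By (d),
\[
 N_1=\{a\in X:\const(\hf\delta_a)\in\up(\mathcal W\cap\down z_x)\}
\]
is an open neighborhood of $x$.

Let $a\in N_1\cap\down x$, and choose $\zeta\in\mathcal W$ below both $z_x$ and $\const(\hf\delta_a)$. The map $z_a$ agrees with $z_x$ on $\down a$ and with $\const(\hf\delta_a)$ elsewhere, so $\zeta\leq z_a$. Consequently
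\begin{equation}\label{eq:large}
 g(z_a)(U)>\tfrac9{20}\qquad(a\in N_1\cap\down x).
\end{equation}

Choose an open neighborhood $N_2$ of $x$ in which any two points have a common lower bound in $W$. Put
\[
 B=N_1\cap N_2\cap\down x,\qquad N=\up B .
\]
By Lemma~\ref{lem:pairs}, $N$ is an open neighborhood of $x$. Let $p$ be a finitely supported probability distribution on $N$. Moving each atom of $p$ down to a point of $B$ does not increase any of the numbers $p(\up u)$. We may therefore assume that $p$ is supported in $B$.

Consider the valuation $\mu=\sum_a p(a)\,g(z_a)$. By \eqref{eq:large} and Lemma~\ref{lem:split}, we have $\mu(U)>\tfrac9{20}$, $\mu(X)\leq\hf$ and
\[
 \sum_b p(b)\,\mu(O_b)
 =\frac12\sum_{a,b}p(a)p(b)\bigl(g(z_a)(O_b)+g(z_b)(O_a)\bigr)
 \leq\frac14 .
\]
Extend $\mu$ to a finitely additive measure by Proposition~\ref{prop:known}(v). The function $u\mapsto p(\up u)$ is the simple function $\sum_bp(b)\mathbf 1_{\down b}$, and
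\[
 \int_U p(\up u)\,d\mu(u)
 =\sum_bp(b)\,\mu(U\cap\down b)
 \geq\mu(U)-\sum_bp(b)\,\mu(O_b)
 >\frac9{20}-\frac14=\frac15 .
\]
Since $\mu(U)\leq\hf$, the integrand exceeds $\tfrac25$ at some point of $U$.
\end{proof}

\subsection{From weighted lower bounds to continuity}\label{sec:boost}

\begin{lemma}\label{lem:boost}
Let $X$ be a core-compact, pairwise filtered space that satisfies the conclusion of Proposition~\ref{prop:weighted} for all $x\in U$ with $U$ open. Then $X$ is a c-space.
\end{lemma}

\begin{proof}
Let $x\in U$ with $U$ open. Choose open neighborhoods $U_0,\ldots,U_3$ of $x$, in this order, so that:
\begin{itemize}
\item $U_0\ll U$;
\item any two points of $U_1$ have a common lower bound in $U_0$;
\item for $i=1,2$, every finitely supported probability distribution $p$ on $U_{i+1}$ satisfies $p(\up u)>\tfrac25$ for some $u\in U_i$.
\end{itemize}
We first show that every nonempty finite set $A\subseteq U_3$ has a lower bound in $U_0$.

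There are only finitely many sets $A\cap\up v$ with $v\in U_2$. Choose a finite $R\subseteq U_2$ that realizes all of them. Consider the matrix game with rows $v\in R$, columns $a\in A$, and payoff $1$ if $v\leq a$ and $0$ otherwise. Against any mixed strategy on the columns, some row has payoff greater than $\tfrac25$. By von Neumann's minimax theorem, there is a probability distribution $q$ on $R$ with
\begin{equation}\label{eq:minimax}
 q(\down a)\geq\tfrac25\qquad(a\in A).
\end{equation}

Since $q$ is supported in $U_2$, there is $u_1\in U_1$ with $q(\up u_1)>\tfrac25$. If $q(\up u_1)=1$, put $u_2=u_1$. Otherwise, apply the same property to $q$ conditioned on $X\setminus\up u_1$, and call the resulting point $u_2\in U_1$. Let $u\in U_0$ be a common lower bound of $u_1$ and $u_2$. Then
\[
 q(X\setminus\up u)\leq q\bigl(X\setminus(\up u_1\cup\up u_2)\bigr)
 <\bigl(\tfrac35\bigr)^2<\tfrac25 .
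\]
By \eqref{eq:minimax}, $\down a$ meets $\up u$ for every $a\in A$. Hence $u$ is a lower bound of $A$.

It follows that no finite subfamily of $(X\setminus\down a)_{a\in U_3}$ covers $U_0$. Since $U_0\ll U$, the whole family does not cover $U$. Thus some point of $U$ lies below every point of $U_3$.
\end{proof}

\begin{theorem}\label{thm:local}
In either setting, if $X$ is pairwise filtered and $Z$ and $E$ are web spaces, then $X$ is a c-space. In particular, let $X$ be a meet-continuous core-compact dcpo and let $Y$ be a valuation powerdomain of $X$. If
\[
 [X\to Y]\quad\text{and}\quad[[X\to Y]\to Y]
\]
are meet-continuous, then $X$ is continuous.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:weighted} and Lemma~\ref{lem:boost}. For the second, use setting (S) and Lemma~\ref{lem:pairs}.
\end{proof}

\subsection{The largest solution}

\begin{theorem}\label{thm:main}
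Let $\C$ be a Cartesian closed category of core-compact dcpos that has a fair coin, for instance one that is closed under $\V$. Then every object of $\C$ is a domain. If the objects of $\C$ are pointed, then $\C\subseteq\FS$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(i), all objects of $\C$ are meet-continuous. Let $X\in\C$ have at least two points. If $\C$ contains a valuation powerdomain $Y$ of $X$, then it contains $[X\to Y]$ and $[[X\to Y]\to Y]$. So $X$ is continuous by Theorem~\ref{thm:local}.

Otherwise $X$ is pointed and $\C$ contains a valuation powerdomain $Y$ of $X^\circ$. The dcpo $X^\circ$ is an open subspace of $X$, so it is meet-continuous and core-compact. Extension by $0$ and restriction make $[X^\circ\to Y]$ a retract of $[X\to Y]$. Hence $[[X^\circ\to Y]\to Y]$ is a retract of $[[X\to Y]\to Y]$. Both retracts are meet-continuous, so $X^\circ$ is a c-space by Theorem~\ref{thm:local}. The c-space condition is trivial at $\bot$, and therefore $X$ is continuous.

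Now assume that all objects are pointed. We may assume that some $P\in\C$ has an element $p\neq\bot$. By Proposition~\ref{prop:known}(ii), it suffices to find an object that is not an L-domain. Let $Y\in\C$ be a valuation powerdomain of $P\times P$ or of $(P\times P)^\circ$. Put $a=(p,\bot)$, $b=(\bot,p)$ and $c=(p,p)$. The valuations $\hf\delta_a+\hf\delta_b$ and $\hf\delta_c$ are upper bounds of $\hf\delta_a$ and $\hf\delta_b$ in the principal ideal $\down\delta_c$ of $Y$.

Suppose that $\hf\delta_a$ and $\hf\delta_b$ have a supremum $\lambda$ in $\down\delta_c$. For the open sets $U=P^\circ\times P$ and $U'=P\times P^\circ$, we obtain
\[
 \lambda(U)\geq\hf,\quad \lambda(U')\geq\hf,\quad
 \lambda(U\cap U')=0,\quad \lambda(U\cup U')\leq\hf .
\]
This contradicts modularity. Thus $Y$ is not an L-domain.
\end{proof}

The smallest powerdomain to which the theorem applies consists of unordered pairs. For a pointed dcpo $X$, put
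\[
 \pi(a,b)=\hf\delta_a+\hf\delta_b,\qquad
 \Sym X=\{\pi(a,b):a,b\in X\}\subseteq\V_1X .
\]

\begin{lemma}\label{lem:sym}
Under the isomorphism $\V_1X\cong\V X^\circ$, the set $\Sym X$ is a valuation powerdomain of $X^\circ$. If $X\in\FS$, then $\Sym X\in\FS$.
\end{lemma}

\begin{proof}
Suppose that $\pi(a,b)\leq\pi(c,d)$. Evaluation on $X\setminus(\down c\cup\down d)$ shows that each of $a,b$ lies below $c$ or $d$. Evaluation on $X\setminus\down c$ and $X\setminus\down d$ shows that each of $c,d$ lies above $a$ or $b$. Hence $(a,b)\leq(c,d)$ or $(b,a)\leq(c,d)$.

Let $\mathcal D\subseteq\Sym X$ be directed. By the preceding observation, Rudin's lemma \cite[Section~III-3]{Gierz} applies to the finite sets $\{(a,b),(b,a)\}$ with $\pi(a,b)\in\mathcal D$. It gives a directed set $D\subseteq X\times X$ with $\pi(D)=\mathcal D$. Since $\pi:X\times X\to\V_1X$ is Scott continuous, $\bigvee\mathcal D=\pi(\bigvee D)\in\Sym X$. The valuations listed in Definition~\ref{def:coin} are the restrictions of $\pi(\bot,\bot)$, $\pi(a,\bot)$ and $\pi(a,b)$.

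If $\varphi:X\to X$ is finitely separated by $M$, then push-forward along $\varphi$ restricts to the Scott-continuous map $\pi(a,b)\mapsto\pi(\varphi(a),\varphi(b))$. This map is finitely separated by $\pi(M\times M)$. As $\varphi$ ranges over a directed family with supremum $\id_X$, these maps form a directed family with supremum $\id_{\Sym X}$.
\end{proof}

\begin{corollary}\label{cor:largest}
Let $T$ be any one of $\V$, $\V_1$ and $\Sym$. Then $\FS$ is the largest Cartesian closed category of pointed core-compact dcpos that is closed under $T$. In particular, it is the largest solution of the Jung--Tix problem among pointed locally compact sober dcpos.
\end{corollary}

\begin{proof}
Domains are locally compact and sober. The category $\FS$ has the required closure properties by Proposition~\ref{prop:known}(ii), (iii) and Lemma~\ref{lem:sym}. It contains every other such category by Theorem~\ref{thm:main}.
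\end{proof}

\begin{corollary}\label{cor:characterization}
Let $T$ be any one of $\V$, $\V_1$ and $\Sym$. For every pointed dcpo $X$, the following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is an FS-domain;
\item every dcpo built from $X$ by binary products, function spaces and $T$ is core-compact.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (i), all these dcpos are FS-domains. Under (ii), their isomorphic copies and the one-point dcpos form a category to which Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Dcpos with first-countable Scott topology}

Core-compactness follows from other natural requirements on a Cartesian closed category. One of them is that the Scott topology commute with products, which is the hypothesis in the usual proof of Fubini's theorem for valuations. The two reductions below are known. The first is usually credited to de Brecht, and the second is essentially \cite[Theorem~5.12]{Xu}. We include the short proofs.

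\begin{theorem}\label{thm:first-countable}
Let $\C$ be a Cartesian closed category of dcpos that has a fair coin. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Scott topology of every object is first countable;
\item for all $P,Q\in\C$, the Scott topology of $P\times Q$ is the product topology.
\end{enumerate}
Then every object of $\C$ is a domain. If the objects are pointed, then $\C\subseteq\FS$.
\end{theorem}

\begin{proof}
We first show that (i) implies (ii). Let $H\subseteq P\times Q$ be Scott open, and suppose that $H$ contains $(p,q)$ but no open rectangle around it. Then there are sequences $p_n\to p$ and $q_n\to q$ with $(p_n,q_n)\notin H$. After discarding finitely many terms, the compact set $K=\{p\}\cup\{p_n:n\in\mathbb N\}$ satisfies $K\times\{q\}\subseteq H$. By compactness of $K$, the set $\{q':K\times\{q'\}\subseteq H\}$ is Scott open. It therefore contains some $q_n$, a contradiction.

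Assume (ii). By Theorem~\ref{thm:main}, it suffices to prove that every $X\in\C$ is core-compact. This is clear if all objects are antichains, so let $p<p'$ in some $P\in\C$. For open $U\subseteq X$, let $\chi_U:X\to P$ take the value $p'$ on $U$ and $p$ elsewhere. Let $x\in U$. The set $\{(h,w):h(w)\not\leq p\}$ is Scott open in $[X\to P]\times X$, so it contains an open rectangle $\mathcal H\times W$ around $(\chi_U,x)$. If a directed family of open sets $U_i$ covers $U$, then $\chi_U\leq\bigvee_i\chi_{U_i}$. Hence $\chi_{U_i}\in\mathcal H$ for some $i$, and then $W\subseteq U_i$. Thus $x\in W\ll U$.
\end{proof}

A domain has a countable basis exactly when its Scott topology is second countable, and $\V$ preserves countably based domains. With Proposition~\ref{prop:known}(ii) and (iii), we obtain a version that assumes neither approximation nor compactness.

\begin{corollary}
Among pointed dcpos with second-countable Scott topology, the countably based FS-domains form the largest Cartesian closed category that is closed under $\V$.
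\end{corollary}

\section{Function spaces of core-compact spaces}\label{sec:spaces}

One may also look for solutions among topological spaces, such as the stably compact ones, without requiring Scott topologies. In this section $\V X$ carries the weak topology. For core-compact $X$, the space $Y^X$ is the exponential in the category of topological spaces. Its topology is the compact-open topology when $X$ is locally compact and sober \cite[Chapter~5]{GLbook}. Proposition~\ref{prop:known}(i) concerns Scott topologies only, and the following lemma takes its place.

\begin{lemma}\label{lem:spaces}
If $X$ and $(\V X)^X$ are core-compact, then $X$ is pairwise filtered.
\end{lemma}

\begin{proof}
Suppose not. Then there are an open set $U$ and a point $x\in U$ such that every open neighborhood $N$ of $x$ contains points $a_N,b_N$ with no common lower bound in $U$.

Let $s:X\to\V X$ take the value $\hf\delta_x$ on $U$ and $0$ elsewhere. It belongs to the open set $\mathcal U=\{h:h(x)(U)>0\}$. Choose an open $\mathcal W$ with $s\in\mathcal W\ll\mathcal U$. There are open sets $G_1,\ldots,G_n\subseteq\V X$ and Scott-open sets $\mathcal H_1,\ldots,\mathcal H_n\subseteq\mathcal O(X)$ with
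\[
 s\in\bigcap_{k=1}^n\{h:h^{-1}(G_k)\in\mathcal H_k\}\subseteq\mathcal W .
\]
Choose an open neighborhood $M$ of $x$ such that $\hf\delta_c\in G_k$ whenever $c\in M$ and $\hf\delta_x\in G_k$. Put $a=a_M$ and $b=b_M$. For each open neighborhood $N$ of $x$, define a continuous map $h_N:X\to\V X$ by
\[
 h_N(w)=\hf\,\mathbf 1_{X\setminus\down a_N}(w)\,\delta_a
       +\hf\,\mathbf 1_{X\setminus\down b_N}(w)\,\delta_b .
\]
No point $w\in U$ lies below both $a_N$ and $b_N$, so $h_N(w)$ lies above $\hf\delta_a$ or above $\hf\delta_b$ for each such $w$. Outside $U$ we have $s=0\leq h_N$. Hence $s^{-1}(G_k)\subseteq h_N^{-1}(G_k)$ for all $k$, and so $h_N\in\mathcal W$.

Order the neighborhoods $N$ by reverse inclusion. The net $(h_N)$ has a cluster point $h\in\mathcal U$. Otherwise, $\mathcal U$ would be covered by open sets that the net eventually avoids, and finitely many of them would cover $\mathcal W$.

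Since $h(x)(U)>0$ and $U\subseteq(X\setminus\down a)\cup(X\setminus\down b)$, we may assume by symmetry that $h(x)$ belongs to the open set
\[
 G=\{\nu:\nu(X\setminus\down b)>0\}.
\]
Choose an open $N_0$ with $x\in N_0\ll h^{-1}(G)$. Then $\{h':N_0\ll h'^{-1}(G)\}$ is a neighborhood of $h$, so it contains $h_N$ for some $N\subseteq N_0$. It follows that $h_N(a_N)\in G$. But $h_N(a_N)\leq\hf\delta_b$, and $\hf\delta_b$ vanishes on $X\setminus\down b$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:spaces}
Let $\mathcal C$ be a class of core-compact spaces such that $\V X\in\mathcal C$ and $Y^X\in\mathcal C$ for all $X,Y\in\mathcal C$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every member of $\mathcal C$ is a c-space.
\item If the members of $\mathcal C$ are sober and pointed, and $\mathcal C$ is closed under finite products, then every member is an FS-domain with its Scott topology.
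\end{enumerate}
The pointed FS-domains form a class satisfying all these assumptions. They are therefore the largest such class of pointed locally compact sober spaces, and also of pointed stably compact spaces.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:spaces} and~\ref{lem:pairs}, every member of $\mathcal C$ is a pairwise filtered web space. If $X\in\mathcal C$, then the spaces $Z$ and $E$ of setting (T) belong to $\mathcal C$. So (i) follows from Theorem~\ref{thm:local}.

Under the assumptions of (ii), every member is a sober c-space, and hence a domain with its Scott topology. The specialization orders of $X\times Y$, $Y^X$ and $\V X$ are the usual orders on the product, on $[X\to Y]$ and on valuations. The underlying dcpos therefore form, up to isomorphism, a Cartesian closed category closed under $\V$. Theorem~\ref{thm:main} gives (ii).

Finally, pointed FS-domains are stably compact. On products of domains, the product and Scott topologies agree. On $\V X$ for a domain $X$, the weak and Scott topologies agree \cite{Tix}. By Proposition~\ref{prop:known}(ii) and (iii), it remains to compare the Isbell and Scott topologies on $[X\to Y]$ for $X,Y\in\FS$. The Isbell topology is coarser than the Scott topology. Conversely, every Scott-open neighborhood of $h\in[X\to Y]$ contains a map $\varphi\circ h\circ\psi$ with $\varphi$ and $\psi$ finitely separated. Let $M$ be a finite separating set for $\psi$. Then
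\[
 \{h':\varphi(h(m))\ll h'(m)\text{ for all }m\in M\}
\]
is an Isbell-open neighborhood of $h$. Each of its members $h'$ lies above $\varphi\circ h\circ\psi$, because $\psi(x)\leq m\leq x$ implies $\varphi(h(\psi(x)))\leq\varphi(h(m))\leq h'(m)\leq h'(x)$. Hence the two topologies agree.
\end{proof}

Some restriction on the objects is necessary in Theorem~\ref{thm:main}, since the category of all pointed dcpos is Cartesian closed and closed under $\V$. We do not know whether the hypotheses can be weakened in either of the following ways.

\begin{question}
Does every Cartesian closed category of meet-continuous dcpos that is closed under $\V$ consist of domains? By Theorem~\ref{thm:local}, its core-compact objects are domains.
\end{question}

\begin{question}
Does Theorem~\ref{thm:spaces} remain true for Cartesian closed full subcategories of locally compact sober spaces whose exponentials are not assumed to carry the compact-open topology?
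\end{question}

\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky, A.~Jung, Domain theory, in: Handbook of Logic in Computer Science, vol.~3, Oxford University Press, 1994, pp.~1--168.

\bibitem{AJK} M.~Alvarez-Manilla, A.~Jung, K.~Keimel, The probabilistic powerdomain for stably compact spaces, Theoret. Comput. Sci. 328 (2004) 221--244.

\bibitem{Chen} Y.~Chen, A function space characterization of RB-domains, arXiv:2609.20187, 2026.

\bibitem{CKLdisk} Y.~Chen, H.~Kou, Z.~Lyu, FS-domains are not always RB-domains, arXiv:2607.00568, 2026.

\bibitem{CKLvaluations} Y.~Chen, H.~Kou, Z.~Lyu, Finite-valuation approximable structures: a solution to the Jung--Tix problem of probabilistic powerdomains, arXiv:2608.03073, 2026.

\bibitem{Erne} M.~Ern\'e, Infinite distributive laws versus local connectedness and compactness properties, Topology Appl. 156 (2009) 2054--2069.

\bibitem{FreundSchapire} Y.~Freund, R.~E. Schapire, Game theory, on-line prediction and boosting, in: Proc. COLT 1996, pp.~325--332.

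\bibitem{Gierz} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, D.~S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{GLqrb} J.~Goubault-Larrecq, $\omega$QRB-domains and the probabilistic powerdomain, in: Proc. LICS 2010,  pp.~352--361.

\bibitem{GLbook} J.~Goubault-Larrecq, Non-Hausdorff Topology and Domain Theory, Cambridge University Press, 2013.

\bibitem{HLZZ} H.~He, Q.~Li, C.~Zhou, X.~Zhou, Meet-continuity of Scott function spaces, arXiv:2611.36785, 2026.

\bibitem{HornTarski} A.~Horn, A.~Tarski, Measures in Boolean algebras, Trans. Amer. Math. Soc. 64 (1948) 467--497.

\bibitem{JJKLZ} X.~Jia, A.~Jung, H.~Kou, Q.~Li, H.~Zhao, All cartesian closed categories of quasicontinuous domains consist of domains, Theoret. Comput. Sci. 594 (2015) 143--150.

\bibitem{JJL} X.~Jia, A.~Jung, Q.~Li, A dichotomy result for locally compact sober dcpos, Houston J. Math. 45 (2019) 935--951.

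\bibitem{JLMZ} X.~Jia, B.~Lindenhovius, M.~Mislove, V.~Zamdzhiev, Commutative monads for probabilistic programming languages, in: Proc. LICS 2021.

\bibitem{JonesPlotkin} C.~Jones, G.~D. Plotkin, A probabilistic powerdomain of evaluations, in: Proc. LICS 1989, pp.~186--195.

\bibitem{Jung1989} A.~Jung, Cartesian Closed Categories of Domains, CWI Tract 66, Amsterdam, 1989.

\bibitem{Jung1990} A.~Jung, The classification of continuous domains, in: Proc. LICS 1990, pp.~35--40.

\bibitem{JungTix} A.~Jung, R.~Tix, The troublesome probabilistic powerdomain, Electron. Notes Theor. Comput. Sci. 13 (1998) 70--91.

\bibitem{Lawson1970} J.~D. Lawson, Lattices with no interval homomorphisms, Pacific J. Math. 32 (1970) 459--465.

\bibitem{LuanLi} W.~Luan, Q.~Li, Function spaces, web spaces, and Lawson-compactness in domain theory, arXiv:2609.11671, 2026.

\bibitem{Smyth} M.~B. Smyth, The largest cartesian closed category of domains, Theoret. Comput. Sci. 27 (1983) 109--119.

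\bibitem{Tix} R.~Tix, Stetige Bewertungen auf topologischen R\"aumen, Diplomarbeit, TH Darmstadt, 1995.

\bibitem{XSZ} X.~Xi, C.~Shen, D.~Zhao, Probabilistic powerdomains of pointed FS-domains are FS-domains, arXiv:2610.25051, 2026.

\bibitem{Xu} X.~Xu, Scott products, retracts and function spaces, arXiv:2612.05820, 2026.

\end{thebibliography}

\end{document}
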